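\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp conditions for the smoothness of the law\\ of jump processes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
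\maketitle

\begin{abstract}
We study equations on a manifold driven by a L\'evy process without Brownian part, and determine the L\'evy measures for which the smoothness theorem of Picard and Savona holds. The answer depends on a modification of the real part of the characteristic exponent. It has to grow like a power on general manifolds, and only faster than the logarithm for flows on compact manifolds. No scaling, isotropy or restriction on the drift is needed, and ellipticity can be replaced by the parabolic H\"ormander condition. In the elliptic case we also find the best exponent in the small time estimates.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a L\'evy process in $\R^m$ with L\'evy measure $\mu$ and no Brownian part, and let $X$ solve
\begin{equation}\label{eq}
X_{t+dt}=a(X_t,d\Lambda_t)+b(X_t)\,dt,\qquad X_0=x_0,
\end{equation}
on a manifold $M$ of dimension $d$. Picard and Savona \cite[Theorem 2]{PS} considered elliptic equations whose solution cannot jump in from infinity. They assumed that, for some $0<\alpha<2$,
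\begin{equation}\label{order}
c\rho^{2-\alpha}\le\int_{|\lambda|\le\rho}\ip e\lambda^2\mu(d\lambda)\le C\rho^{2-\alpha},\qquad |e|=1,\quad 0<\rho\le1,
\end{equation}
with a centring condition if $\alpha=1$ and no drift if $\alpha<1$. They proved that $X_t$ has a $C^\infty$ density, and that for every compact set $K$ and every $j$
\begin{equation}\label{est}
|D_x^jp(t,x_0,x)|\le C_{j,K}\,t^{-(d+j)/\alpha},\qquad 0<t\le1,\quad x_0\in M,\quad x\in K.
\end{equation}
Our purpose is to replace \eqref{order} by a condition which is necessary as well as sufficient, and to dispense with ellipticity.

Two forms of Malliavin's calculus have been used for such questions. The first goes back to Bismut \cite{Bis} and needs a regular L\'evy density. It gives H\"ormander theorems with drift for stable-like noise; see X.~Zhang \cite{XZ}, Hao, Peng and Zhang \cite{HPZ}, and recently H.~Zhang \cite{HZ}. The second is Picard's finite difference calculus \cite{P96,P97}, on which \cite{PS} rests. It allows singular measures, and was extended by Ishikawa and Kunita \cite{IK} and, under bracket conditions, by Kunita \cite{K09,K13}; see also \cite{K19}. These works use an order condition, that is, a power lower bound on the variance of the small jumps, together with a nondegeneracy condition on their normalised covariance.

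Much less is needed for $\Lambda$ itself. If $\psi$ is its characteristic exponent, the condition $\re\psi(\xi)/\log|\xi|\to\infty$ of Hartman and Wintner \cite{HW} gives smooth densities, and it is essentially necessary \cite{KS}; Kallenberg \cite{Kal} gave a sufficient condition in terms of truncated variances. Sharp logarithmic conditions are also known for additive noise with a nondegenerate drift \cite{Kul,BK}. We know of no such criterion for \eqref{eq}.

The function which governs \eqref{eq} is a version $\Psi$ of $\re\psi$ that is stable under the nonlinear distortions of the jumps permitted by the coefficient $a$. We prove the following.
\begin{itemize}
\item Power growth of $\Psi$ gives smoothness on any manifold, with any drift, under the parabolic H\"ormander condition of bounded depth. In the elliptic case, growth of order $\alpha$ gives \eqref{est} (Theorem \ref{th1}).
\item For flows on compact manifolds, superlogarithmic growth is enough (Theorem \ref{th2}).
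\item Neither growth condition can be weakened, whatever the L\'evy measure (Theorem \ref{th3} and Corollary \ref{cor}).
\end{itemize}

The proofs use no Malliavin calculus. We show that the semigroup damps high frequencies in $L^2$, by means of the wave packets of C\'ordoba and Fefferman \cite{CF}. Brackets are treated by finite differences along products of flows, as in H\"ormander's original paper \cite{Hor}; the new point is that the stochastic flow itself supplies the displacement along the drift. The logarithmic threshold is the counterpart of the one known for degenerate second order operators \cite{Mor}. The localisation follows \cite{PS}, combined with the idea of adapting the last time interval to the frequency, as in \cite{FP}.

The results are stated in Section \ref{s2}. The compact case is proved in Section \ref{s3}, the general case in Section \ref{s4}, and the converse in Section \ref{s5}. Section \ref{s6} contains examples.

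\section{The smoothness results}\label{s2}

\subsection{The equation}

The framework is that of \cite{PS}. The manifold $M$ is smooth, Hausdorff and second countable, and it may have infinitely many components. A cemetery point $\infty$ is added, at which functions vanish. Densities are taken with respect to the volume of a fixed Riemannian metric.

The coefficient $a$ maps $M\times\R^m$ into $M\cup\{\infty\}$, with $a(x,0)=x$. We put
\[
\phi_\lambda=a(\cdot,\lambda),\qquad V_0=b,\qquad V_i=\partial_{\lambda_i}a(\cdot,0),\qquad V(\lambda)=\sum_{i=1}^m\lambda_iV_i,
\]
and $\cR_\lambda f=f\circ\phi_\lambda-f-V(\lambda)f$. Equation \eqref{eq} means that for smooth $f$, up to the exit from any compact set,
\begin{equation}\label{ito}
f(X_t)=f(x_0)+\sum_{i=1}^m\int_0^tV_if(X_{s-})\,d\Lambda^i_s+\int_0^tV_0f(X_s)\,ds+\sum_{s\le t}\cR_{\Delta\Lambda_s}f(X_{s-}).
\end{equation}
A linear drift of $\Lambda$ can be moved into $V_0$ without affecting any hypothesis below. We may thus take the generator to be
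\[
\cL f=V_0f+\int\bigl(f\circ\phi_\lambda-f-1_{\{|\lambda|\le1\}}V(\lambda)f\bigr)\mu(d\lambda).
\]

\subsection{Assumptions on the equation}

Fix $1<\gamma\le2$ such that $\int_{|\lambda|\le1}|\lambda|^\gamma\mu(d\lambda)<\infty$. The value $\gamma=2$ is allowed for every L\'evy measure.

\begin{assumption}[equation of order $\gamma$]\label{a1}
The fields $V_0,\dots,V_m$ are smooth, and the following holds for every compact set $K$.
\begin{enumerate}
\item For each $\ell$ and all small $\eps$, the map $a^\eps_\star\nu=\int_{|\lambda|>\eps}(\phi_\lambda)_*\nu\,\mu(d\lambda)$ is continuous from the measures with a $C^\ell$ density supported in $K$ to the measures with a $C^\ell$ density on $M$.
\item For $\mu$-almost every $\lambda$ in a neighbourhood of $0$, the map $\phi_\lambda$ is smooth on $K$, and $\|\cR_\lambda f\|_{C^j(K)}\le C_{f,j,K}|\lambda|^\gamma$ for all smooth $f$ and all $j$.
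\end{enumerate}
\end{assumption}

\begin{assumption}\label{a2}
If $U$ is relatively compact, so is $a^{-1}(U)=\{x:\mu\{\lambda:a(x,\lambda)\in U\}>0\}$.
\end{assumption}

These are the assumptions of \cite{PS}, less ellipticity and the restriction on $b$. Under Assumption \ref{a1} the equation has a unique solution, which is a strong Markov process. This is \cite[Lemma 1]{PS}, whose proof only needs the integrability of $|\lambda|^\gamma$ from $\mu$. Assumption \ref{a2} cannot be dropped \cite[Section 5]{PS}.

The equation is of \emph{flow type} if $M$ is compact, Assumption \ref{a1} holds, and the $\phi_\lambda$ are diffeomorphisms which are bounded in every $C^k$, together with their inverses, uniformly in $\lambda$ outside a $\mu$-null set. Canonical (Marcus) equations with bounded jumps on a compact manifold are of this type, with $\gamma=2$.

The equation has \emph{depth} $r$ if the fields
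\[
\ad V_{i_1}\cdots\ad V_{i_k}V_j,\qquad 0\le k\le r,\quad 0\le i_1,\dots,i_k\le m,\quad 1\le j\le m,
\]
span $T_xM$ at every $x$, where $\ad V=[V,\cdot\,]$. It is \emph{elliptic} if it has depth $0$, and \emph{hypoelliptic} if it has depth $r$ for some $r$.

\subsection{The L\'evy process}

Let $|\theta|_\T$ be the distance from $\theta$ to $2\pi\Z$. For $\xi\in\R^m$ and $\tau\ge0$, define
\begin{equation}\label{Psi}
\Psi(\xi,\tau)=\Psi_\gamma(\xi,\tau)=\int\bigl(|\ip\xi\lambda|_\T-\tau|\lambda|^\gamma\bigr)_+^2\,\mu(d\lambda).
\end{equation}
This function is nonincreasing in $\tau$, and $\Psi(\xi,0)$ is comparable to $\re\psi(\xi)$. Only the jumps with $\tau|\lambda|^\gamma<\pi$ contribute. We consider two conditions as $|\xi|\to\infty$:
\begin{align*}
&(\mathrm P_\alpha)&&\liminf|\xi|^{-\alpha}\Psi(\xi,L|\xi|)>0\quad\text{for every }L>0;\\
&(\mathrm L)&&\Psi(\xi,L|\xi|)/\log|\xi|\to\infty\quad\text{for every }L>0.
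\end{align*}
We write $(\mathrm P_\alpha^+)$ and $(\mathrm L^+)$ for the slightly stronger conditions in which $L=|\xi|^\kappa$ for some $\kappa>0$.

The difference is small. Let $1<\gamma'<\gamma$ and $\kappa=(\gamma-\gamma')/3$. For large $\xi$, the inequality $|\xi||\lambda|^{\gamma'}<\pi$ implies $|\xi|^\kappa|\lambda|^\gamma\le|\lambda|^{\gamma'}$, so that
\begin{equation}\label{open}
\Psi_\gamma(\xi,|\xi|^{1+\kappa})\ge\Psi_{\gamma'}(\xi,|\xi|).
\end{equation}

\subsection{The results}

\begin{theorem}\label{th1}
Suppose that Assumptions \ref{a1} and \ref{a2} hold.
\begin{enumerate}
\item If the equation is elliptic and $(\mathrm P_\alpha)$ holds, then $X_t$ has a $C^\infty$ density for all $t>0$, and \eqref{est} holds.
\item If the equation has depth $r$ and $(\mathrm P_\alpha^+)$ holds, the same is true with $\alpha$ replaced in \eqref{est} by some $\alpha'>0$ depending only on $\alpha$, $\kappa$ and $r$.
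\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Suppose that Assumption \ref{a1} holds, and either that the equation is elliptic and $(\mathrm L)$ holds, or that it is hypoelliptic and $(\mathrm L^+)$ holds. Then the law of $X_t$ is absolutely continuous for all $t>0$. If the equation is of flow type, its density is $C^\infty$.
\end{theorem}

\begin{theorem}\label{th3}
In each of the following cases there is an elliptic equation of order $\gamma$, driven by $\Lambda$ and satisfying Assumption \ref{a2}, with the stated property.
\begin{enumerate}
\item If $(\mathrm L)$ fails: the equation is of flow type, and the law of $X_t$ is not $C^\infty$ for any $t>0$.
\item If $(\mathrm P_\alpha)$ fails: the equation is of flow type, and \eqref{est} fails for every exponent larger than $\alpha$.
\item If, for some $L$, $\liminf|\xi|^{-\alpha}\Psi(\xi,L|\xi|)=0$ for every $\alpha>0$: the law of $X_1$ is not $C^1$ for some initial point.
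\end{enumerate}
\end{theorem}

Let $\beta=\inf\{s>0:\int_{|\lambda|\le1}|\lambda|^s\mu(d\lambda)<\infty\}$ be the Blumenthal--Getoor index. Under \eqref{order} it equals $\alpha$, and the equations of \cite{PS} are those of some order $\gamma\in(\beta\vee1,2]$. Combining the three theorems with \eqref{open} gives the following criteria, in which all equations are understood to satisfy Assumptions \ref{a1} and \ref{a2}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Fix $\gamma$. All elliptic equations of order $\gamma$ and of flow type have smooth laws at positive times if and only if $(\mathrm L)$ holds.
\item Fix $\gamma$. The exponents $\alpha>0$ for which all elliptic equations of order $\gamma$ satisfy \eqref{est} have the same supremum as those for which $(\mathrm P_\alpha)$ holds.
\item Let $\beta<2$, and consider the equations of all orders $\gamma\in(\beta\vee1,2]$. The following are equivalent:
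\begin{enumerate}
\item all the elliptic ones have smooth laws at positive times;
\item all the hypoelliptic ones have smooth laws at positive times;
\item $\displaystyle\liminf_{|\xi|\to\infty}\frac{\log\Psi_\gamma(\xi,|\xi|)}{\log|\xi|}>0$ for every $\gamma\in(\beta\vee1,2]$.
\end{enumerate}
For equations of flow type, the same equivalence holds with (c) replaced by the condition that $\Psi_\gamma(\xi,|\xi|)/\log|\xi|\to\infty$ for every such $\gamma$.
\end{enumerate}
\end{corollary}

These criteria concern classes of equations; a particular equation may have a smooth law for other reasons, as in \cite{Kul}. The example for Theorem \ref{th3}(3) lives on a manifold with infinitely many components, as \cite{PS} allows. We do not claim that $\alpha'$ is optimal. For a single fixed $\gamma$, we leave undecided whether $L=|\xi|^\kappa$ is really needed in the hypoelliptic case, and also the case where $\Psi(\xi,L|\xi|)$ has power growth for each $L$ with exponents tending to $0$. Both questions disappear in the class of Corollary \ref{cor}(3).

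\subsection{About the conditions on the L\'evy measure}

We use the inequality $(x-y)_+^2\ge x^2/2-y^2$ for $x,y\ge0$. With $\rho=1/|\xi|$ and $e=\rho\xi$, it gives
\begin{equation}\label{compare}
\Psi(\xi,L|\xi|)\ge\frac1{2\rho^2}\int_{|\lambda|\le\rho}\ip e\lambda^2\mu(d\lambda)-\frac{L^2}{\rho^2}\int_{|\lambda|\le\rho}|\lambda|^{2\gamma}\mu(d\lambda).
\end{equation}

\emph{The theorem of \cite{PS}.} Under \eqref{order}, the last integral is $O(\rho^{2\gamma-\alpha})$. Hence $(\mathrm P_\alpha^+)$ holds for every $\gamma>1$, and Theorems \ref{th1} and \ref{th2} contain \cite[Theorem 2]{PS}. If $\gamma$ is allowed to depend on the compact set in Assumption \ref{a1}, nothing changes in the elliptic case, because each estimate in Section \ref{s4} uses this assumption on one compact set only.

\emph{One-sided conditions.} The last integral in \eqref{compare} is always $O(\rho^\gamma)$. So the lower bound in \eqref{order} alone implies $(\mathrm P^+_\alpha)$ when $\gamma>2-\alpha$, in particular when $\gamma=2$. Likewise, for $\gamma=2$, condition $(\mathrm L)$ follows from Kallenberg's condition
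\[
\inf_{|e|=1}\frac1{\rho^2|\log\rho|}\int_{|\lambda|\le\rho}\ip e\lambda^2\mu(d\lambda)\longrightarrow\infty\qquad(\rho\to0).
\]

\emph{Conditions on the exponent.} The same inequality gives
\[
\Psi(\xi,\tau)\ge\re\psi(\xi)-\int(\tau^2|\lambda|^{2\gamma}\wedge\pi^2)\,\mu(d\lambda).
\]
Thus $(\mathrm P^+_\alpha)$ holds if $\re\psi(\xi)\ge c|\xi|^\alpha$ for large $\xi$ and $\alpha>\beta/\gamma$.

\section{The case of flows on a compact manifold}\label{s3}

In this section the equation is of flow type, and times are at most $1$. We use the theory of stochastic flows \cite{FK,Fuj} in the form in which it is used in \cite[proof of Lemma 4]{PS}: one has $X_t=\Phi_t(x_0)$ for a c\`adl\`ag process $\Phi_t$ of smooth diffeomorphisms, and the $C^k$ norms of $\Phi_t$ and $\Phi_t^{-1}$ have moments of all orders, bounded for $t\le1$.

Let $\|\cdot\|$ be the norm of $L^2(M)$ and $\|\cdot\|_k$ that of the Sobolev space $H^k(M)$. By these moment bounds, $P_tv=\E[v\circ\Phi_t]$ is bounded on $H^k$ for each $k\in\Z$, and its adjoint is bounded on $C^k$ densities, uniformly in $t$.

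Fix finitely many compact sets $Q_j$, each contained in a chart, whose interiors cover $M$. For a diffeomorphism $g$, a vector field $Z$ and a small $\rho$, the notation
\[
g=\id+Z+O(\rho)
\]
means that $\|g-\id-Z\|_{C^n}\le C\rho$ \emph{and} $\|Z\|_{C^n}^2\le C\rho$ in the charts, near the $Q_j$. Here $n$ is a fixed integer, large in terms of $d$ and $r$; a bounded number of derivatives will be lost along the way. Taylor's formula then gives $g^{-1}=\id-Z+O(\rho)$ and, for the pull-back of vector fields,
\begin{equation}\label{pull}
g^*=1+\ad Z+O(\rho)\qquad\text{as operators from $C^{k+2}$ to $C^k$,}\quad k\le2r.
\end{equation}
Assumption \ref{a1} says that $\phi_\lambda=\id+V(\lambda)+O(|\lambda|^\gamma)$. Null sets of values of $\lambda$ will be ignored.

\subsection{The energy and the flow}

Define
\[
\cE(v)=\int\|v\circ\phi_\lambda-v\|^2\mu(d\lambda).
\]

\begin{lemma}\label{lenergy}
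Let $f$ be real and smooth, and $u_t=P_tf$. For $0\le h\le t\le1$,
\begin{gather}
\frac d{dt}\|u_t\|^2\le C_0\|u_t\|^2-\cE(u_t),\label{energy}\\
\E\|u_{t-h}\circ\Phi_h-u_t\|^2\le C\int_{t-h}^t\cE(u_s)\,ds.\label{mart}
\end{gather}
\end{lemma}

\begin{proof}
The function $u_t$ is smooth and $\partial_tu_t=\cL u_t$. We have
\[
2u\cL u=\cL(u^2)-\int(u\circ\phi_\lambda-u)^2\mu(d\lambda).
\]
The function $\cL^*1$ is bounded, because the Jacobian of $\phi_\lambda^{-1}$ is bounded and equals $1-\operatorname{div}V(\lambda)+O(|\lambda|^\gamma)$ for small $\lambda$. Integration over $M$ gives \eqref{energy}.

For each $x$, the process $s\mapsto u_{t-s}(\Phi_s(x))$ is a martingale, and its variance at time $h$ is
\[
\int_0^h\!\!\int\E\bigl[(u_{t-s}\circ\phi_\lambda-u_{t-s})^2(\Phi_s(x))\bigr]\mu(d\lambda)\,ds.
\]
Integrate in $x$, change variables, and use the moment bound on the Jacobian of $\Phi_s^{-1}$. This gives \eqref{mart}.
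\end{proof}

\begin{lemma}\label{lshort}
There is a function $\epsilon(h)\to0$ such that, with probability tending to $1$ as $h\to0$,
\[
|\Lambda_h|^2\le h,\qquad \Phi_h=\id+hV_0+V(\Lambda_h)+O(h\epsilon(h)).
\]
\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and put $m_\eps=\int_{|\lambda|\le\eps}|\lambda|^\gamma\mu(d\lambda)$. Condition on the absence of jumps larger than $\eps$ in $[0,h]$. This event has probability tending to $1$, so for $h$ small the moment bounds on the flow persist with constants independent of $\eps$. Under this conditioning, $\Lambda_s$ is the sum of a linear function and a martingale of variance at most $m_\eps s$. In particular $\E|\Lambda_h|^2\le m_\eps h+C_\eps h^2$.

Read \eqref{ito} in the Hilbert space $H^k$ and compensate the last sum. For smooth $g$ and $s\le h$, this gives
\[
\E\|g\circ\Phi_s-g\|_k^2\le Cm_\eps s+C_\eps s^2.
\]
Now apply \eqref{ito} to a smooth $f$, and use this bound for $g=V_if$, $0\le i\le m$. The sum of the remainders has expected norm at most $Cm_\eps h$, so
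\[
\E\|f\circ\Phi_h-f-hV_0f-V(\Lambda_h)f\|_k\le Cm_\eps h+C_\eps h^{3/2}.
\]
Since $m_\eps\to0$ as $\eps\to0$, both this norm and $|\Lambda_h|^2$ are $o(h)$ in probability. Take for $f$ the coordinate functions, and $k$ large.
\end{proof}

\subsection{Wave packets}

Let $\cZ$ be the disjoint union of the sets $Q_j\times\{\xi\in\R^d:|\xi|\ge T_0\}$, with Lebesgue measure, where $T_0$ is a large constant. For $z=(x,\xi)\in\cZ$ and a smooth window $\vartheta$ supported in the ball $B(0,3)$, put, in the corresponding chart,
\[
W_\vartheta v(z)=|\xi|^{d/4}\int v(y)\,\vartheta\bigl(|\xi|^{1/2}(y-x)\bigr)e^{-i\ip\xi{y-x}}dy.
\]
Fix a nonzero window $\theta\ge0$ supported in $B(0,1)$, and write $W=W_\theta$. Fix also a window $\theta_0$ equal to $1$ on $B(0,2)$, let $\theta_k(w)=\theta_0(w)e^{i\ip kw}$, and define
\[
\cM v=\sum_{k\in\Z^d}(1+|k|)^{-2d-1}|W_{\theta_k}v|.
\]
Expansion in Fourier series on $(-\pi,\pi)^d$ shows that
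\begin{equation}\label{max}
|W_\vartheta v(z)|\le C\|\vartheta\|_{C^{2d+1}}\cM v(z)\qquad\text{if $\vartheta$ is supported in $B(0,2)$.}
\end{equation}

\begin{lemma}\label{lwave}
For $T\ge T_0$ and integers $k\ge0$,
\begin{gather}
\int_\cZ(\cM v)^2\le C\|v\|^2,\qquad\int_{|\xi|\ge T}|Wv|^2\le C_kT^{-2k}\|v\|_k^2,\label{upper}\\
\|v\|^2\le C\int_{|\xi|\ge T}|Wv|^2+C_kT^{2k}\|v\|_{-k}^2.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
For a function $v$ on $\R^d$, Plancherel's formula in $x$ gives
\[
\int_{\R^d}|W_\vartheta v(x,\xi)|^2dx=c\int|\hat v(\zeta)|^2\,|\xi|^{-d/2}\Bigl|\hat\vartheta\Bigl(\frac{\xi-\zeta}{|\xi|^{1/2}}\Bigr)\Bigr|^2d\zeta.
\]
Multiply by $|\xi|^{2k}$ and integrate over $|\xi|\ge T_0$. The region $|\zeta|/2\le|\xi|\le2|\zeta|$ contributes a weight $O(|\zeta|^{2k})$. Elsewhere the argument of $\hat\vartheta$ has norm at least $|\xi|^{1/2}/2$, and the contribution is bounded. After a cut-off in each chart, we obtain
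\[
\int_\cZ|\xi|^{2k}|W_\vartheta v|^2\le C_k\|\vartheta\|^2_{C^{d+2k}}\|v\|_k^2.
\]
Both parts of \eqref{upper} follow, since $\|\theta_k\|_{C^d}\le C(1+|k|)^d$.

As $\hat\theta(0)\ne0$, the weight obtained by integrating over $|\xi|\ge T$ is bounded below for $|\zeta|\ge2T$. Let $(\chi_j)$ be a partition of unity subordinate to the interiors of the $Q_j$. Then
\[
\|\chi_jv\|^2\le C\int_{|\xi|\ge T}|W(\chi_jv)|^2+C_kT^{2k}\|v\|_{-k}^2 .
\]
For $T_0$ large, $W(\chi_jv)$ vanishes when $x\notin Q_j$. By \eqref{max}, it equals $\chi_j(x)Wv+O(|\xi|^{-1/2}\cM v)$. The resulting error $CT_0^{-1}\|v\|^2$ can be absorbed, which gives \eqref{lower}.
\end{proof}

\begin{lemma}\label{lexp}
Let $g=\id+Z+O(\rho)$. If $|\xi|\rho$ is small enough, then
\[
W(v\circ g)(z)=e^{i\ip\xi{Z(x)}}\bigl(Wv(z)+\ell_z(Z)\bigr)+O\bigl(|\xi|\rho\,\cM v(z)\bigr),
\]
where $\ell_z$ is a linear form which depends on $v$ and $z$ but not on $g$, and $|\ell_z(Z)|\le C|\xi|^{1/2}\|Z\|_{C^n}\cM v(z)$.
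\end{lemma}

\begin{proof}
Write $g^{-1}=\id-G$, so that $G=Z+O(\rho)$. A change of variables gives $W(v\circ g)(z)=W_\vartheta v(z)$ with
\[
\vartheta(w)=\theta\bigl(w-|\xi|^{1/2}G(y)\bigr)e^{i\ip\xi{G(y)}}\det(I-DG(y)),\qquad y=x+|\xi|^{-1/2}w.
\]
This window is supported in $B(0,2)$. As functions of $w$, the quantities $|\xi|^{1/2}Z(y)$, $\ip\xi{Z(y)-Z(x)}$ and $DZ(y)$ are $O(|\xi|^{1/2}\|Z\|_{C^n})$ in $C^{2d+1}$. Products of two of them are therefore $O(|\xi|\rho)$. Taylor's formula yields
\[
\vartheta=e^{i\ip\xi{Z(x)}}(\theta+\theta_Z)+O(|\xi|\rho)\qquad\text{in }C^{2d+1},
\]
where
\[
\theta_Z(w)=-|\xi|^{1/2}\ip{Z(y)}{\nabla\theta(w)}+\bigl(i\ip\xi{Z(y)-Z(x)}-\operatorname{div}Z(y)\bigr)\theta(w).
\]
Put $\ell_z(Z)=W_{\theta_Z}v(z)$ and apply \eqref{max}.
\end{proof}

The next lemma is where $\Psi$ appears. The linear term in Lemma \ref{lexp} is too large to be treated as an error, but it can be absorbed in a shift of the frequency which is the same for all jumps. Let $\eta(z)=(\ip\xi{V_i(x)})_{1\le i\le m}\in\R^m$.

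\begin{lemma}\label{lbase}
Let $A\ge1$, and let $G_A$ be the set where $0<\cM v\le A|Wv|$. Then
\[
\int_{\cZ\setminus G_A}|Wv|^2\le CA^{-2}\|v\|^2 .
\]
Moreover, there is a function $\eta':G_A\to\R^m$ with $|\eta'-\eta|\le CA|\xi|^{1/2}$ and
\[
\int_{G_A}\Psi(\eta',CA^2|\xi|)\,|Wv|^2\le C\cE(v).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{upper}. For $z\in G_A$, linearity allows us to write
\[
\ell_z(V(\lambda))=i\ip\omega\lambda Wv(z),\qquad\omega=\omega(z)\in\mathbb C^m,\quad|\omega|\le CA|\xi|^{1/2}.
\]
If $A^2|\xi||\lambda|^\gamma$ is small, then $1+i\ip\omega\lambda=e^{i\ip\omega\lambda}+O(A^2|\xi||\lambda|^2)$. Since $\gamma\le2$, Lemma \ref{lexp} gives
\[
W(v\circ\phi_\lambda)(z)=\bigl(e^{i\ip{\eta+\omega}\lambda}+O(A^2|\xi||\lambda|^\gamma)\bigr)Wv(z).
\]
Set $\eta'=\eta+\re\omega$. The distance from $1$ to the ray of argument $\varphi$ is at least $|\varphi|_\T/\pi$. Therefore
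\[
|W(v\circ\phi_\lambda-v)(z)|\ge\frac1\pi\bigl(|\ip{\eta'}\lambda|_\T-CA^2|\xi||\lambda|^\gamma\bigr)_+|Wv(z)|.
\]
If $C$ is large, the right side vanishes for the remaining values of $\lambda$, so this holds for all $\lambda$. Square, integrate in $z$ and $\lambda$, and use \eqref{upper}.
\end{proof}

\subsection{The elliptic case}

For $R=1,2,4,\dots$, let $\Pi_R$ be the spectral projector of $(1-\Delta)^{1/2}$ on $[R,2R)$, and let $N(t,R)$ be the norm of $P_t\Pi_R$ on $L^2$. To estimate it we take a real $f=\Pi_Rf$ with $\|f\|=1$. Then $u_t=P_tf$ satisfies
\begin{equation}\label{sob}
\|u_t\|_k\le C_kR^k\qquad\text{for all }k\in\Z.
\end{equation}

\begin{lemma}\label{lell}
Suppose that the equation is elliptic. There are $c,L>0$ such that, for $T$ large enough and all $k\ge0$,
\[
N(t,R)^2\le Ce^{-ct\,\Gamma(cT)}+C_k(T/R)^{2k},\qquad\text{where }\Gamma(T)=\inf_{|\xi|\ge T}\Psi(\xi,L|\xi|).
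\]
\end{lemma}

\begin{proof}
Fix $A$ so large that the complement of $G_A$ contributes at most $\|v\|^2/2$ to the right side of \eqref{lower}. Ellipticity gives $|\eta'|\ge c|\xi|$ on $G_A$ for large $\xi$. With $L=CA^2/c$, Lemma \ref{lbase} and \eqref{lower} yield
\[
\Gamma(cT)\bigl(\|v\|^2-C_kT^{2k}\|v\|_{-k}^2\bigr)\le C\cE(v).
\]
Insert this in \eqref{energy}, use \eqref{sob}, and apply Gronwall's lemma.
\end{proof}

\subsection{The hypoelliptic case}

Suppose now that the equation has depth $r\ge1$, and that for some $0<\kappa\le1/2$
\[
\Gamma^+(T)=\inf_{|\xi|\ge T}\Psi(\xi,|\xi|^{1+\kappa})\longrightarrow\infty.
\]
For large $R$ we use the parameters
\begin{equation}\label{param}
\delta=\frac\kappa{10},\qquad q=R^{\delta/(3r)},\qquad L=q^\kappa,\qquad\frac1h=\min\bigl(L,\Gamma^+(q)\bigr).
\end{equation}
Thus $h\to0$ as $R\to\infty$. For $rh\le t\le1$, put
\[
D_t=\sum_{l=0}^r\cE(u_{t-lh})+\frac1h\int_{t-rh}^t\cE(u_s)\,ds.
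\]
We first find diffeomorphisms which almost preserve $u$, and which turn the $V_j$ into a spanning family. The constants below do not depend on $R$, $f$ or $t$.

\begin{lemma}\label{lwords}
For $R$ large, there is a family of at most $C$ diffeomorphisms $w$, bounded in $C^n$ together with their inverses, with the following properties.
\begin{enumerate}
\item For each $w$ there is $0\le l\le r$ such that $\|u_{t-lh}\circ w-u_t\|^2\le ChD_t$.
\item For every $(x,\xi)\in\cZ$, one of the fields $Y=w^*V_j$, $1\le j\le m$, satisfies $|\ip\xi{Y(x)}|\ge R^{-2\delta}|\xi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Jumps.} Let $\rho=1/(qL)$. For small $\lambda\ne0$, define
\[
n_\lambda=\lceil\rho/|\lambda|\rceil,\qquad g_\lambda=\phi_\lambda^{\,n_\lambda},\qquad\epsilon_\lambda=n_\lambda\max(|\lambda|^\gamma,\rho|\lambda|),
\]
the power being taken for composition. Either $n_\lambda=1$ or $n_\lambda|\lambda|\le2\rho$. Hence $\rho^2\le\epsilon_\lambda$ and $n_\lambda^2|\lambda|^2\le2\epsilon_\lambda$, and the iterates of $\phi_\lambda$ up to order $n_\lambda$ are bounded in $C^n$. Summing their increments gives
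\begin{equation}\label{power}
g_\lambda=\id+V(n_\lambda\lambda)+O(\epsilon_\lambda),\qquad\|v\circ g_\lambda-v\|\le Cn_\lambda\|v\circ\phi_\lambda-v\|.
\end{equation}

Let $e\in\R^m$ be a unit vector, so that $\Psi(qe,qL)\ge1/h$. The integrand in \eqref{Psi} is at most $q^2\ip e\lambda^2\wedge\pi^2\le Cn_\lambda^{-2}$. It vanishes unless $|\ip e\lambda|\ge L|\lambda|^\gamma$, which forces $\lambda$ to be small. The values of $\lambda$ with $|\ip e\lambda|\le L\rho|\lambda|=|\lambda|/q$ contribute at most $\int_{|\lambda|\le1}|\lambda|^2\mu(d\lambda)\le1/(2h)$. Consequently
\[
F_e=\{\lambda:|\ip e{n_\lambda\lambda}|\ge L\epsilon_\lambda\}\qquad\text{satisfies}\qquad\int_{F_e}n_\lambda^{-2}\mu(d\lambda)\ge c/h.
\]
Average the second part of \eqref{power} over $F_e$ with respect to $n_\lambda^{-2}\mu(d\lambda)$. We find $\lambda\in F_e$ such that
\begin{equation}\label{goodjump}
\sum_{l=0}^r\|u_{t-lh}\circ g_\lambda-u_{t-lh}\|^2\le ChD_t.
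\end{equation}

Consider the vectors $\pm n_\lambda\lambda/\epsilon_\lambda$ obtained in this way as $e$ varies. Their support function is at least $L$ in every direction, so their convex hull contains the open ball of radius $L$. Let $(e_i)$ be the canonical basis. By Carath\'eodory's theorem, for each $i$,
\[
\frac L2e_i=\sum_{k=0}^mc_k\frac{n_{\lambda_k}\lambda_k}{\epsilon_{\lambda_k}},\qquad\sum_k|c_k|\le1,
\]
where each $\lambda_k$ satisfies \eqref{goodjump}. By \eqref{pull} and \eqref{power},
\[
\cD_i:=\frac2L\sum_k\frac{c_k}{\epsilon_{\lambda_k}}\,(g_{\lambda_k}^*-1)=\ad V_i+O(1/L),\qquad1\le i\le m.
\]

\emph{Drift.} By \eqref{mart}, Markov's inequality and Lemma \ref{lshort}, we can fix a realisation of $(\Lambda_h,\Phi_h)$ which satisfies the conclusion of that lemma and also
\begin{equation}\label{goodflow}
\sum_{l=0}^{r-1}\|u_{t-(l+1)h}\circ\Phi_h-u_{t-lh}\|^2\le ChD_t.
\end{equation}
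Since $|\Lambda_h|\le h^{1/2}$ and $1/L\le h$, \eqref{pull} gives
\[
\cD_0:=\frac1h\Bigl(\Phi_h^*-1-\sum_{i=1}^m\Lambda_h^i\cD_i\Bigr)=\ad V_0+O\bigl(\epsilon(h)+h^{1/2}\bigr).
\]

\emph{Products.} Let $w$ range over the products of at most $r$ factors chosen among $\Phi_h$ and the $m(m+1)$ maps $g_{\lambda_k}$. The first property follows from \eqref{goodjump} and \eqref{goodflow} by telescoping, with $l$ the number of factors $\Phi_h$.

Each $\cD_i$ is a linear combination of the identity and of pull-backs by these factors, with coefficients $O(h^{-1}\rho^{-2})=O(q^5)$. For $k\le r$, the field $\cD_{i_1}\cdots\cD_{i_k}V_j$ is therefore a combination of the $w^*V_j$ with coefficients $O(q^{5r})$. As $R\to\infty$, it converges uniformly to $\ad V_{i_1}\cdots\ad V_{i_k}V_j$, and these brackets span. Hence $\max_Y|\ip\xi{Y(x)}|\ge cq^{-5r}|\xi|$. As $q^{5r}=R^{5\delta/3}$, the second property follows.
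\end{proof}

\begin{lemma}\label{lhyp}
For $R$ large and all $k$, we have $N(t,R)^2\le Ce^{-ct/h}+C_kR^{-k}$.
\end{lemma}

\begin{proof}
We write $O(R^{-\infty})$ for a term bounded by $C_kR^{-k}$ for every $k$. Put $\sigma=R^{-1+3\delta}$, and recall that $\delta\le1/20$. Let $Y$ be a vector field bounded in $C^n$, with flow $e^{sY}$. For $0\le s\le\sigma$ and $|\xi|\le R^{1+\delta}$, Lemma \ref{lexp} gives
\begin{equation}\label{shift}
W(v\circ e^{sY}-v)=\bigl(e^{is\ip\xi{Y(x)}}-1\bigr)Wv+O(R^{-\delta}\cM v).
\end{equation}

\emph{Step 1: the fields $V_j$.} Let $v=u_{t'}$ for some $t'\le1$, and let
\[
F=\{z:|\xi|\le R^{1+\delta},\ |\eta(z)|\ge R^{1-4\delta}\}.
\]
Apply Lemma \ref{lbase} with $A=R^\delta$. On $F\cap G_A$ we have $|\eta'|\ge R^{1-4\delta}/2\ge q$. Since $(1-4\delta)(1+\kappa)>1+3\delta$, we also have $CA^2|\xi|\le|\eta'|^{1+\kappa}$. So $\Psi(\eta',CA^2|\xi|)\ge1/h$ on this set, and
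\[
\int_F|Wv|^2\le Ch\cE(v)+CR^{-2\delta}\|v\|^2.
\]
The function $v\circ e^{sV_j}-v$ satisfies \eqref{sob}. By \eqref{lower} with $T=T_0$ and \eqref{upper} with $T=R^{1+\delta}$, its squared norm is bounded by the part $|\xi|\le R^{1+\delta}$ of the phase space, up to $O(R^{-\infty})$. In that part and outside $F$, we have $s|\eta|\le R^{-\delta}$. Thus \eqref{shift} gives
\begin{equation}\label{step1}
\|v\circ e^{sV_j}-v\|^2\le Ch\cE(v)+CR^{-2\delta}\|v\|^2+O(R^{-\infty}).
\end{equation}

\emph{Step 2: conjugation.} Let $Y=w^*V_j$ and $l$ be as in Lemma \ref{lwords}, and put $v=u_{t-lh}$. Since $e^{sY}=w^{-1}\circ e^{sV_j}\circ w$,
\[
\|u_t\circ e^{sY}-u_t\|\le C\|v\circ e^{sV_j}-v\|+C\|v\circ w-u_t\|.
\]
By \eqref{step1} and Lemma \ref{lwords}, the square of the left side is at most a constant times
\[
B_t=hD_t+R^{-2\delta}\max_{l\le r}\|u_{t-lh}\|^2+O(R^{-\infty}).
\]

\emph{Step 3: all directions.} If $|\xi|\ge R^{1-\delta}$, one of these fields satisfies $\sigma|\ip\xi{Y(x)}|\ge1$. The average of $|e^{is\ip\xi{Y(x)}}-1|^2$ over $0\le s\le\sigma$ is then bounded below. By \eqref{shift} and \eqref{upper}, the integral of $|Wu_t|^2$ over $R^{1-\delta}\le|\xi|\le R^{1+\delta}$ is at most $CB_t$. Lemma \ref{lwave} and \eqref{sob} now give
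\begin{equation}\label{step3}
\|u_t\|^2\le CB_t.
\end{equation}

\emph{Step 4: iteration.} By \eqref{energy}, the function $y(t)=e^{-C_0t}\|u_t\|^2$ is nonincreasing. If $t_2=t_1+(r+1)h\le1$, then
\[
\int_{t_2-h}^{t_2}D_t\,dt\le2\int_{t_1}^{t_2}\cE(u_s)\,ds\le C\bigl(y(t_1)-y(t_2)\bigr).
\]
Integrate \eqref{step3} over $[t_2-h,t_2]$ and divide by $h$:
\[
y(t_2)\le C\bigl(y(t_1)-y(t_2)\bigr)+CR^{-2\delta}y(t_1)+O(R^{-\infty}).
\]
For large $R$ this gives $y(t_2)\le c_1y(t_1)+O(R^{-\infty})$ with a constant $c_1<1$. The lemma follows by iteration.
\end{proof}

\subsection{The density}

\begin{lemma}\label{lcompact}
Theorems \ref{th1} and \ref{th2} hold for equations of flow type.
\end{lemma}

\begin{proof}
Let $f=\Pi_Rf$ with $\|f\|=1$. The inequality $\|v\|_\infty\le C\|v\|^{1/2}\|v\|_d^{1/2}$ and \eqref{sob} give
\[
\|P_tf\|_\infty\le CN(t,R)^{1/2}R^{d/2}.
\]
By duality, the law $\nu$ of $X_t$ satisfies the same bound for $\|\Pi_R\nu\|$. Bernstein's inequality then yields
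\begin{equation}\label{sum}
\sum_R\|\Pi_R\nu\|_{C^j}\le C\sum_RR^{d+j}N(t,R)^{1/2},
\end{equation}
uniformly in $x_0$. It remains to bound the right side. Recall that $N(t,R)$ is bounded.

In the elliptic case under $(\mathrm P_\alpha)$, let $S=t^{1/\alpha}R$. When $S$ is large, apply Lemma \ref{lell} with $T=RS^{-1/2}\ge S^{1/2}$, so that $tT^\alpha=S^{\alpha/2}$. We obtain
\[
N(t,R)\le C_k(1+t^{1/\alpha}R)^{-k}\qquad\text{for all }k,
\]
and \eqref{sum} is $O(t^{-(d+j)/\alpha})$. Under $(\mathrm P_\alpha^+)$ we may assume $\kappa\le1/2$. Then \eqref{param} gives $1/h\ge cR^{\alpha'}$ with $\alpha'=\kappa\min(\alpha,\kappa)/(30r)$, and Lemma \ref{lhyp} gives the same bound with $\alpha'$.

Under $(\mathrm L)$, apply Lemma \ref{lell} with $T=R^{1/2}$. Under $(\mathrm L^+)$, apply Lemma \ref{lhyp} and note that $h\log R\to0$. In both cases $N(t,R)=O(R^{-\infty})$ for fixed $t>0$, so \eqref{sum} converges for every $j$. Times larger than $1$ follow from the Markov property.
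\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{A compact model}

Let $U\Subset U'\Subset U''\Subset M$ be open sets. A neighbourhood of $\overline{U''}$ can be identified with an open subset of a compact manifold $\widetilde M$, namely the double of a compact smooth domain containing it. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ on $U'$ and supported in $U''$. For a small $\eps$ and $|\lambda|\le\eps$, define on $\widetilde M$, as in \cite[Lemma 4]{PS},
\[
\tilde a(x,\lambda)=\exp_x\bigl(\chi(x)\exp_x^{-1}a(x,\lambda)\bigr),\qquad\tilde b=\chi b.
\]
These coefficients are driven by the process $\Lambda^\eps$ obtained by removing the jumps larger than $\eps$.

Choose vector fields $Z_1,\dots,Z_p$ on $\widetilde M$ which vanish on $U$ and span the tangent space outside $U'$. Add $p$ independent copies of $\Lambda^\eps$, a jump $\lambda$ of the $l$-th copy acting by $e^{\lambda_1Z_l}$. For small $\eps$, the result is an equation of flow type and order $\gamma$, driven by a L\'evy process in $\R^{m(p+1)}$. It has the same depth as the original equation.

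For large $\tau$, its function \eqref{Psi} at $(\xi^0,\dots,\xi^p)$ is $\sum_l\Psi(\xi^l,\tau)$. By keeping the largest block, we see that each of our four conditions on $\mu$ is preserved, with the same $\alpha$ and with $\kappa/2$ in place of $\kappa$. So Lemma \ref{lcompact} applies to its solution $X^0$.

\begin{proof}[Proof of Theorem \ref{th2}]
Only absolute continuity remains. Let $F\subset U$ be a null set and $0<s<t$. Consider the event that, during $[t-s,t]$, the process $X$ stays in $U$ and $\Lambda$ has no jump larger than $\eps$. On this event $X$ evolves as $X^0$, so $X_t\notin F$ almost surely. As $t$ is almost surely not a jump time, these events exhaust $\{X_t\in U\}$ when $s\to0$. Hence $\P[X_t\in F]=0$.
\end{proof}

\subsection{Big jumps and localisation}

Assume the hypotheses of Theorem \ref{th1}. In its second case, $\alpha$ now stands for the exponent $\alpha'$ of the model. The essential point is that this exponent does not depend on $U$.

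We interlace $X^0$ with the jumps of $\Lambda$ larger than $\eps$. At such a jump $\lambda$, the process moves from $x$ to $a(x,\lambda)$ with probability $\chi(x)\chi(a(x,\lambda))$, and is killed otherwise. Call the result $\widetilde X$. The processes $X$ and $\widetilde X$ have the same law when killed at the exit from $U$.

\begin{lemma}\label{lbig}
Let $k\ge0$. If $\eps$ is small enough, the law of $\widetilde X_t$ has a density whose $C^k$ norm is at most $Ct^{-(d+k)/\alpha}$, for $t\le1$ and all initial points.
\end{lemma}

\begin{proof}
The argument is that of \cite[Lemma 4]{PS}. Condition on the times of the big jumps in $[0,t]$, and let $J$ be their number. One of the intervals which they determine has length at least $t/(J+1)$. At its end, Lemma \ref{lcompact} gives a density of $C^k$ norm at most $C((J+1)/t)^{(d+k)/\alpha}$.

A later big jump acts on measures as a constant multiple of $\nu\mapsto\chi\,a_\star^\eps(\chi\nu)$, which is bounded on $C^k$ by Assumption \ref{a1}. The evolution between big jumps is also bounded on $C^k$. The norm at time $t$ is thus at most $C^{J+1}((J+1)/t)^{(d+k)/\alpha}$, and $J$ is a Poisson variable of bounded mean.
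\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $j$, a relatively compact chart domain $U_0$, and $\chi_0\in C_c^\infty(U_0)$. Choose $k=3d+2j+2$ and an integer $n\ge2(d+j+1)/\alpha$. By Assumption \ref{a2}, there are relatively compact open sets
\[
U_0\Subset U_0'\Subset U_1\Subset U_1'\Subset\dots\Subset U_n\qquad\text{with }a^{-1}(U_i')\subset U_{i+1}.
\]
Construct $\widetilde X$ for $U=U_n$. Take $\eps$ so small that Lemma \ref{lbig} holds for $j$ and $k$, and that no small jump goes from outside $U_{i+1}$ into $U_i'$. Then neither $X$ nor $\widetilde X$ can make such a jump.

We recall the argument of \cite[Lemma 5]{PS}. If $g\in C_c^\infty(U_i')$ is nonnegative and equal to $1$ on $U_i$, then $\cL g$ is bounded and vanishes outside $U_{i+1}$. For $x\notin U_n$ and $i<n$, Dynkin's formula gives
\[
\P_x[X_t\in U_i]\le C\int_0^t\P_x[X_s\in U_{i+1}]\,ds.
\]
Hence $\P_x[X_t\in U_0]\le Ct^n$, and the same holds for $\widetilde X$.

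Define, in the coordinates of $U_0$,
\[
F_t(x,\xi)=\E_x\bigl[\chi_0(X_t)e^{i\ip\xi{X_t}}\bigr],\qquad\widetilde F_t(x,\xi)=1_{U_n}(x)\,\E_x\bigl[\chi_0(\widetilde X_t)e^{i\ip\xi{\widetilde X_t}}\bigr].
\]
The strong Markov property at the exit from $U_n$, and Lemma \ref{lbig}, give
\begin{equation}\label{two}
|F_t-\widetilde F_t|\le Ct^n,\qquad|\widetilde F_t|\le C|\xi|^{-k}t^{-(d+k)/\alpha},
\end{equation}
uniformly in $x\in M$.

If $|\xi|\le t^{-2/\alpha}$, the first bound is $O((1+|\xi|)^{-n\alpha/2})$. If $|\xi|>t^{-2/\alpha}$, let $s=|\xi|^{-\alpha/2}<t$. The Markov property at time $t-s$ gives $|F_t|\le\sup_x|F_s(x,\xi)|$. By \eqref{two} at time $s$, both $F_t$ and $\widetilde F_t$ are $O(|\xi|^{-n\alpha/2}+|\xi|^{(d-k)/2})$. In all cases
\[
|F_t(x,\xi)-\widetilde F_t(x,\xi)|\le C(1+|\xi|)^{-d-j-1}.
\]
By Fourier inversion, the two measures whose transforms are $F_t$ and $\widetilde F_t$ differ by a function bounded in $C^j$, uniformly in $t\le1$ and $x$. Lemma \ref{lbig} now gives \eqref{est} where $\chi_0=1$. Finitely many such sets cover $K$, and the Markov property extends smoothness to $t>1$.
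\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

\subsection{Rounding the jumps}

\begin{lemma}\label{lround}
Let $L>0$, let $\rho_0>0$ be small, and let $\xi_n\to\infty$. After extraction of a subsequence, there are $k_n\in\Z^m$ with $|k_n-\xi_n|\le\sqrt m$ and a Borel map $\varphi:\R^m\to\R^m$ such that $\varphi(\lambda)=0$ for $|\lambda|>\rho_0$, $|\varphi(\lambda)-\lambda|\le L|\lambda|^\gamma$ for $|\lambda|\le\rho_0$, and
\[
\int\bigl(1-\cos\ip{k_n}{\varphi(\lambda)}\bigr)\mu(d\lambda)\le\Psi(\xi_n,L|\xi_n|)+C\log|\xi_n|.
\]
\end{lemma}

\begin{proof}
Suppose $L\rho_0^{\gamma-1}\le1$, which will ensure $|\varphi(\lambda)|\le2|\lambda|$. Given $\rho_{n-1}$, choose the next term $\xi_n$ so that $\log|\xi_n|\ge1+\mu(|\lambda|>\rho_{n-1})$. Then choose $\rho_n<\rho_{n-1}/2$ so that $|\xi_n|^2\int_{|\lambda|\le\rho_n}|\lambda|^2\mu(d\lambda)\le1$.

For $\rho_n<|\lambda|\le\rho_{n-1}$, obtain $\varphi(\lambda)$ by moving $\lambda$ parallel to $\xi_n$, by at most $L|\lambda|^\gamma$, so that
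\[
|\ip{\xi_n}{\varphi(\lambda)}|_\T=\bigl(|\ip{\xi_n}\lambda|_\T-L|\xi_n||\lambda|^\gamma\bigr)_+.
\]
Splitting the integral at $\rho_n$ and $\rho_{n-1}$, we get
\[
\int|\ip{\xi_n}{\varphi(\lambda)}|_\T^2\,\mu(d\lambda)\le4+\Psi(\xi_n,L|\xi_n|)+\pi^2\log|\xi_n|.
\]
Let $k_n$ be a nearest lattice point, and use $1-\cos\ip{k_n}\varphi\le|\ip{\xi_n}\varphi|_\T^2+m|\varphi|^2$.
\end{proof}

On $\T^m=\R^m/2\pi\Z^m$, take $a(x,\lambda)=x+\varphi(\lambda)$, $b=0$ and $x_0=0$. This equation is elliptic, of order $\gamma$ and of flow type. Its solution is the projection of the L\'evy process
\[
\Lambda'_t=\Lambda_t+\sum_{s\le t}\bigl(\varphi(\Delta\Lambda_s)-\Delta\Lambda_s\bigr).
\]
Write $\E e^{i\ip k{\Lambda'_t}}=e^{-t\psi'(k)}$. Lemma \ref{lround} is a bound on $\re\psi'(k_n)$.

If $(\mathrm L)$ fails, we can arrange that $\re\psi'(k_n)\le C\log|k_n|$. The Fourier coefficient of the law of $X_t$ at $k_n$ then has modulus at least $|k_n|^{-Ct}$. This proves the first part.

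If $(\mathrm P_\alpha)$ fails, we can arrange that $\re\psi'(k_n)\le C|k_n|^\alpha$. At time $t=|k_n|^{-\alpha}$, the Fourier coefficient at $k_n$ is bounded below. A $C^j$ density must then have norm at least $c|k_n|^j=ct^{-j/\alpha}$. For large $j$, this contradicts \eqref{est} with any larger exponent, and proves the second part.

\subsection{Singularities coming from far away}\label{ladder}

In the third part we may assume that $\mu$ is infinite, since otherwise $X_1$ has an atom in the preceding example. Choose disjoint Borel sets $B_1,B_2$ of positive measure, at a positive distance from $0$. Apply Lemma \ref{lround} with $\rho_0$ smaller than this distance, so that
\[
\re\psi'(k_n)\le|k_n|^{o(1)}.
\]
The process $\Lambda'$ is independent of the jumps of $\Lambda$ in $B_1\cup B_2$.

Let $\Sigma$ consist of sites $\mathsf u_j,\mathsf w_j$ for $j\ge0$ and $\mathsf v_n$ for $n\ge1$, and let $\ell_1<\ell_2<\cdots$ be integers. The jumps of $\Lambda$ drive a chain on $\Sigma$, started at $\mathsf u_0$:
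\[
\lambda\in B_1:\quad\mathsf u_j\to\mathsf u_{j+1},\quad\mathsf v_n\to\mathsf w_{\ell_n},\quad\mathsf w_{j+1}\to\mathsf w_j;\qquad\qquad\lambda\in B_2:\quad\mathsf u_{\ell_n}\to\mathsf v_n.
\]
In all other cases the site does not change.

Take $M=\T^m\times\Sigma$, and let $(\zeta_n)$ be a subsequence of $(k_n)$. The torus coordinate $X'$ starts at $0$. It moves by $d\Lambda'$ over the sites $\mathsf u_j$ and $\mathsf w_j$, and by $|\zeta_n|^{-1}d\Lambda'+c_n\,dt$ over $\mathsf v_n$. It is translated by some $z_n$ when the chain enters $\mathsf v_n$. This is an elliptic equation of order $\gamma$. Assumption \ref{a2} holds because each site has finitely many predecessors.

Let $F_n$ be the event that the chain visits $\mathsf v_n$ and is at $\mathsf w_0$ at time $1$. These events are disjoint. The Fourier coefficients of the law of $X_1$ on $\T^m\times\{\mathsf w_0\}$ are
\[
\sum_nI_n(k),\qquad I_n(k)=\E\bigl[e^{i\ip k{X'_1}}1_{F_n}\bigr],
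\]
and $I_n$ depends only on $(\ell_n,\zeta_n,c_n,z_n)$. We choose these parameters by induction.

Choose $c_n$ so that $\psi'(\zeta_n/|\zeta_n|)-i\ip{\zeta_n}{c_n}$ has the same imaginary part as $\psi'(\zeta_n)$. Conditionally on the chain, the phase of the characteristic function at $\zeta_n$ is then constant on $F_n$. If $T$ is the time spent outside $\mathsf v_n$ before time $1$, it follows that
\[
|I_n(\zeta_n)|\ge c\,\E\bigl[e^{-T\re\psi'(\zeta_n)}1_{F_n}\bigr].
\]
Let $\tau=1/(2+\re\psi'(\zeta_n))$. With probability at least $c(\ell_n)\tau^{2\ell_n+2}$, the chain makes its $\ell_n+1$ steps to $\mathsf v_n$ during $[0,\tau]$, and its $\ell_n+1$ steps to $\mathsf w_0$ during $[1-\tau,1]$. On this event $T\le2\tau$, so
\[
|I_n(\zeta_n)|\ge c'(\ell_n)\,\tau^{2\ell_n+2}.
\]
Since $\tau\ge|\zeta_n|^{-o(1)}$, for given $\ell_n$ we can take $\zeta_n$ so far in the sequence that $|I_n(\zeta_n)|\ge2/|\zeta_n|$.

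The translation $z_n$ multiplies $I_n(\zeta_n)$ by $e^{i\ip{\zeta_n}{z_n}}$. Choose it so that $|\sum_{j\le n}I_j(\zeta_n)|\ge|I_n(\zeta_n)|$. Finally, choose $\ell_{n+1}$ so large that the probability of at least $\ell_{n+1}$ jumps in $B_1$ before time $1$ is at most $1/|\zeta_n|$. This bounds $\sum_{j>n}|I_j(\zeta_n)|$.

The Fourier coefficient at $\zeta_n$ thus has modulus at least $1/|\zeta_n|$ for every $n$. By the Riemann--Lebesgue lemma, the law is not $C^1$. \qed

\section{Examples}\label{s6}

\subsection{Slowly growing intensity}

Let $m=1$ and $\mu=\sum_{n\ge1}n^p\delta_{2^{-n}}$ with $p>0$. If $2^{n-1}<|\xi|\le2^n$ and $\kappa<\gamma-1$, the atom $2^{-n}$ alone gives $\Psi(\xi,|\xi|^{1+\kappa})\ge cn^p$ for large $n$. At $\xi=2^{n+1}\pi$ the first $n$ atoms contribute nothing, and $\Psi(\xi,0)\le Cn^p$.

All hypoelliptic equations of flow type therefore have smooth laws if and only if $p>1$. For every $p$, however, some elliptic equation on a noncompact manifold satisfies Assumptions \ref{a1} and \ref{a2} and has a law which is not $C^1$.

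\subsection{Measures with gaps}

Let $m=1$, $\gamma=2$, $\lambda_1=1/16$ and $\lambda_{n+1}=\lambda_n^{3/2}$. Let $\mu$ spread a mass $\lambda_n^{-1/2}$ uniformly on each interval $[\lambda_n,2\lambda_n]$. Then
\[
\int_{|\lambda|<\lambda_n}\lambda^2\mu(d\lambda)=O(\lambda_n^{9/4})=o(\lambda_n^2),
\]
so no order condition holds, and neither does Kallenberg's. But if $\lambda_n^{-1}\le|\xi|\le\lambda_{n+1}^{-1}$ and $\kappa<1/3$, the $n$-th interval gives $\Psi(\xi,|\xi|^{1+\kappa})\ge c\lambda_n^{-1/2}\ge c|\xi|^{1/3}$ for large $n$. Theorem \ref{th1} applies with $\alpha=1/3$.

\subsection{Brackets of unbounded depth}

The depth has to be bounded in Theorem \ref{th1}. Let $\Lambda$ be a symmetric Cauchy process, and let $\Lambda'$ be obtained by removing its jumps larger than $1$ in absolute value. Use the chain of Section \ref{ladder} with $B_1=(1,\infty)$, $B_2=(-\infty,-1)$ and $\ell_n=n$. On $\T^2\times\Sigma$, starting from $(0,0,\mathsf u_0)$, let
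\begin{align*}
dX^1&=d\Lambda',&dX^2&=(\sin X^1)^{r_j}dt&&\text{over $\mathsf u_j$ and $\mathsf w_j$, where }r_j=2^{j+5},\\
dX^1&=\delta_n\,d\Lambda',&dX^2&=\delta_n\sin X^1\,dt&&\text{over }\mathsf v_n.
\end{align*}
Assumptions \ref{a1} and \ref{a2} hold, and the brackets span the tangent space at every point.

Fix $n$, take $\delta_n$ small, and put $\rho_j=\delta_n^{1/r_j}$ and $\rho_{-1}=\rho_0$. Require the chain to pass through $\mathsf v_n$ and reach $\mathsf w_0$, spending a time in $[\rho_j/2,\rho_j]$ at each of $\mathsf u_j$ and $\mathsf w_j$, $j\le n$, before time $1$. This has probability at least $c_n\prod_{j\le n}\rho_j^2$.

During each of these visits, require also that $|X^1|<2\rho_j$ throughout and $|X^1|\le\rho_{j-1}$ at the end. The Cauchy process killed outside an interval has a positive continuous density \cite{CKS}. By scaling, each requirement has conditional probability at least $c\rho_{j-1}$ when the visit starts in $[-\rho_j,\rho_j]$. For the visit to $\mathsf w_n$, this starting condition holds with conditional probability at least $1/2$; for the other visits it is automatic.

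As $\sum_j1/r_j=1/16$, the whole event has probability at least $c_n'\delta_n^{1/2}$, and on it $|X^2_1|\le C_n\delta_n$. If the $\delta_n$ are chosen small enough, the law of $X_1$ has no bounded density on the compact set $\T^2\times\{\mathsf w_0\}$.

\end{document}
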